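\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\hH}{{\mathcal H}}
\newcommand{\iI}{{\mathcal I}}
\newcommand{\lL}{{\mathcal L}}
\newcommand{\pP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sd}{{\rm sd}}
\newcommand{\ii}{{\rm i}}

\begin{document}
\title[Eulerian transformations and real roots]
{Eulerian transformations, uniform triangulations and the range of
Brenti's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

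\begin{abstract}
Athanasiadis proved that the Eulerian transformation maps a cone of
polynomials, containing those with all roots in $[-1,0]$ up to sign, to
real-rooted polynomials. He conjectured that this result, and its analogue
for local $h$-polynomials, extend to all uniform triangulations with the
strong interlacing property. Both parts of the conjecture are proven here,
under a weaker hypothesis. The antiprism triangulation is shown to have the
strong interlacing property, which settles conjectures of Athanasiadis,
Brunink and Juhnke-Kubitzke. For the Eulerian transformation itself and
polynomials of degree $n$, the interval $[-1,0]$ is enlarged to
$[-(\kappa_*-o(1))\sqrt n,0]$, where the constant $\kappa_*=0.923\ldots$ is
best possible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Eulerian polynomial $A_n(x)$, which counts the permutations of an
$n$-element set by descents, is a classical example of a polynomial with only
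real roots. Its linear combinations are conveniently studied through the
\emph{Eulerian transformation}, the linear map $\aA^\circ:\RR[x]\to\RR[x]$
with $\aA^\circ(1)=1$ and $\aA^\circ(x^n)=xA_n(x)$ for $n\ge1$.
Brenti~\cite{Bre89} conjectured that $\aA^\circ(f)$ is real-rooted whenever
all roots of $f$ are real and nonpositive. Br\"and\'en and
Jochemko~\cite{BJ22} refuted this and proposed instead the cone $\pP_n[x]$ of
nonnegative linear combinations of the $x^{n-k}(1+x)^k$, for $0\le k\le n$.
Athanasiadis \cite[Theorem~1.1]{Ath25} proved their conjecture: for
$p\in\pP_n[x]$, the polynomial $\aA^\circ(p)$ is real-rooted, lies between
$\aA^\circ((1+x)^n)$ and $xA_n(x)$ in the interlacing order, and has an
interlacing symmetric decomposition. Br\"and\'en and Vecchi~\cite{BV25} have
since studied analogues attached to totally nonnegative matrices, and
Ma~\cite{Ma26} an analogue in which cycles are weighted; see also \cite{LY25}.

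This paper strengthens the theorem of Athanasiadis in two directions. The
first is geometric. Let $\Gamma$ be a uniform triangulation of the
$(n-1)$-dimensional simplex $\sigma_n$, with $f$-triangle $\fF$ (terminology
is explained in Sections~\ref{sec:pre} and~\ref{sec:uniform}). We write $h_m$,
$h^\circ_m$ and $\ell_m$ for the $h$-polynomial, interior $h$-polynomial and
local $h$-polynomial of its restriction to a face with $m$ vertices.
Following \cite{Ath25}, we define linear maps by $\hH^\circ_\fF(x^m)=h^\circ_m$
and $\lL_\fF(x^m)=\ell_m$, and we set
\begin{gather*}
q_{\fF,n,k}=\sum_{i=0}^k\binom ki x^ih_{n-i},\qquad
\ell_{\fF,n,k}=\sum_{i=0}^k\binom ki(-1)^ih_{n-i},\\
p_{\fF,n,k}=\sum_{i=0}^k\binom ki(x-1)^ih_{n-i}.
\end{gather*}
For barycentric subdivision, $\hH^\circ_\fF$ is the Eulerian transformation
and $\lL_\fF$ is the derangement transformation of Br\"and\'en and
Solus~\cite{BS21}. According to \cite[Conjecture~7.1]{Ath25}, the sequences
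$(q_{\fF,n,k})_k$ and $(\ell_{\fF,n,k})_k$ are interlacing whenever $\Gamma$
has the strong interlacing property. We say that $\Gamma$ has the
\emph{interlacing property} if $(p_{\fF,n,k})_{0\le k\le n}$ is an interlacing
sequence. This condition is strictly weaker
(Proposition~\ref{prop:strong} and Example~\ref{ex:weaker}), so our first
result proves the conjecture, which is trivial for $n\le1$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\Gamma$ be a uniform triangulation of $\sigma_n$ with the
interlacing property.
\begin{itemize}
\item[(a)] Both $(q_{\fF,n,k})_{0\le k\le n}$ and
$(\ell_{\fF,n,k})_{0\le k\le n}$ are interlacing sequences of real-rooted
polynomials.
\item[(b)] For every $p\in\pP_n[x]$, the polynomials $\hH^\circ_\fF(p)$ and
$\lL_\fF(p)$ are real-rooted and
\[ \hH^\circ_\fF((1+x)^n)\preceq\hH^\circ_\fF(p)\preceq h^\circ_n,\qquad
   h_n\preceq\lL_\fF(p)\preceq\ell_n. \]
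\item[(c)] For every $p\in\pP_n[x]$, both $\hH^\circ_\fF(p)$ and the reciprocal
$\iI_n(\lL_\fF(p))$ have nonnegative, real-rooted and interlacing symmetric
decompositions with respect to $n$.
\end{itemize}
\end{theorem}

We deduce this from Theorem~\ref{thm:square}, in which the three sequences
above correspond to three paths in a square of parameters. The interlacing
property is necessary as well as sufficient for that theorem, and the square
cannot be enlarged within the nonnegative quadrant.

The method also establishes the strong interlacing property for the antiprism
triangulation $\sd_\aA$, also known as chromatic subdivision. Our second
result proves the analogue of the Brenti--Welker theorem~\cite{BW08} proposed
in \cite[Conjecture~1.1]{ABK22}. It also proves
\cite[Conjecture~5.8]{ABK22}, which concerns the local $h$-polynomial of
$\sd_\aA(\sigma_n)$.

\begin{theorem}\label{thm:antiprism}
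The triangulation $\sd_\aA(\sigma_n)$ has the strong interlacing property for
every $n$. Consequently, $h(\sd_\aA(\Delta),x)$ is real-rooted for every
simplicial complex $\Delta$ with nonnegative $h$-vector, and
$\ell_V(\sd_\aA(\Sigma),x)$ is real-rooted for every triangulation $\Sigma$ of
a simplex $2^V$.
\end{theorem}

The second direction asks how much of Brenti's conjecture is true. Let $r_n$
be the supremum of the numbers $r$ such that $\aA^\circ(f)$ is real-rooted for
every real polynomial $f$ of degree $n$ with all roots in $[-r,0]$. The theorem
of Athanasiadis gives $r_n\ge1$, and we know of no better general bound in the
literature. We determine $r_n$ asymptotically, in terms of the constant
$q_\infty=3.2336\ldots$ which governs the zeros of the partial theta function
(Theorem~\ref{thm:KLV}).

\begin{theorem}\label{thm:brenti}
We have $\lim_{n\to\infty}r_n/\sqrt n=\kappa_*$, where
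$\kappa_*=(\log q_\infty)^{-1/2}=0.923\ldots$.
\end{theorem}

In particular, on any fixed bounded interval of roots, Brenti's conjecture
holds in all sufficiently large degrees.

The paper is organized as follows. Section~\ref{sec:pre} reviews interlacing
and proves a lemma on combinations with variable coefficients.
Section~\ref{sec:uniform} expresses the polynomials above through a single
linear map. Theorems~\ref{thm:main}, \ref{thm:antiprism} and~\ref{thm:brenti}
are proven in Sections~\ref{sec:main}, \ref{sec:antiprism}
and~\ref{sec:brenti}, respectively. Section~\ref{sec:sharp} shows that neither
the square nor the cone $\pP_n[x]$ can be stretched, and disproves a variant of
the conjecture suggested in \cite{Ath25}.

\section{Polynomials and their roots}
\label{sec:pre}

This section collects the facts about interlacing that we need. For real-rooted
polynomials $f$ and $g$ with roots $\alpha_1\ge\alpha_2\ge\cdots$ and
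$\beta_1\ge\beta_2\ge\cdots$, we write $f\preceq g$, and say that $f$
\emph{interlaces} $g$, if $\deg g-\deg f\in\{0,1\}$ and
$\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots$. The zero polynomial counts
as real-rooted, and $0\preceq f\preceq0$ for all real-rooted $f$. A sequence
$(f_0,\dots,f_m)$ is \emph{interlacing} if $f_i\preceq f_j$ for all $i<j$.

For $\deg f\le n$ we set $\iI_n(f)=x^nf(1/x)$. There are unique polynomials
$a=\iI_n(a)$ and $b=\iI_{n-1}(b)$ with $f=a+xb$. This \emph{symmetric
decomposition} is called nonnegative, real-rooted and interlacing if $a,b$ have
nonnegative coefficients and $b\preceq a$.

The next lemma is standard; see \cite[Section~7.8]{Bra15} and
\cite[Proposition~3.3]{Wa92}.

\begin{lemma}\label{lem:basic}
The following hold for real-rooted polynomials with nonnegative coefficients.
\begin{itemize}
\item[(a)] We have $f\preceq g$ if and only if $g\preceq xf$. If $f\preceq g$
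and $\deg g\le n$, with $g\neq0$, then $\iI_n(g)\preceq\iI_n(f)$.
\item[(b)] If several polynomials interlace (respectively, are interlaced by)
$g\ne0$, then the same is true of their nonnegative linear combinations.
\item[(c)] If $f_0\preceq f_1\preceq\cdots\preceq f_m$ are nonzero and
$f_0\preceq f_m$, then $(f_0,\dots,f_m)$ is interlacing.
\item[(d)] If $(f_0,\dots,f_m)$ is interlacing, then so is the sequence of the
polynomials $x\sum_{i<k}f_i+\sum_{i\ge k}f_i$, for $0\le k\le m+1$.
\end{itemize}
\end{lemma}

We need a version of part (b) with variable coefficients, in the spirit of the
sign criteria of Liu and Wang~\cite{LW07}. A \emph{weight} is a real rational
function which is finite and nonnegative on $[-\infty,0]$. Typical weights are
$1/(1-x)$ and $-x/(1-x)$.

\begin{lemma}\label{lem:weights}
Let $g\ne0$ and $f_1,\dots,f_r$ be real-rooted polynomials with nonnegative
coefficients. Let $\lambda_1,\dots,\lambda_r$ be weights such that
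$f=\sum_i\lambda_if_i$ is a polynomial. If $g\preceq f_i$ for all $i$
(respectively, $f_i\preceq g$ for all $i$), then $f$ is real-rooted, has
nonnegative coefficients and satisfies $g\preceq f$ (respectively,
$f\preceq g$).
\end{lemma}

\begin{proof}
Call a real rational function $\phi$ \emph{admissible} if its poles are simple
and negative, with negative residues, $\phi(0)\ge0$, and $\phi(x)/x$ has a
finite nonnegative limit at infinity. Each $f_i/g$ is admissible if
$g\preceq f_i$. Indeed, after cancelling common factors the roots of numerator
and denominator alternate strictly, and the largest of them belongs to the
numerator.

Now consider $f/g=\sum_i\lambda_i\cdot(f_i/g)$. The left-hand side shows that
all poles lie in $(-\infty,0]$, and the right-hand side then shows that $f/g$
is admissible. By partial fractions,
\[ \frac fg=a+bx+\sum_\xi c_\xi\frac{x}{x-\xi},\qquad a,b,c_\xi\ge0, \]
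where $\xi$ runs over the poles. Thus $f$ is a nonnegative linear combination
of $g$, $xg$ and the $xg/(x-\xi)$. These have nonnegative coefficients and are
interlaced by $g$, so Lemma~\ref{lem:basic}~(b) applies. The case
$f_i\preceq g$ follows by applying this to the $xf_i$.
\end{proof}

\section{Uniform triangulations and their transformations}
\label{sec:uniform}

This section recalls the face enumeration of uniform triangulations and
introduces the linear map on which our arguments rest. All triangulations are
geometric.

The \emph{$h$-polynomial} of an $(m-1)$-dimensional simplicial complex $\Delta$
is
\[ h(\Delta,x)=\sum_{G\in\Delta}x^{|G|}(1-x)^{m-|G|}=\sum_kh_k(\Delta)x^k. \]
Let $\Sigma$ be a triangulation of a simplex $2^V$, with restrictions
$\Sigma_F$ to the faces $F\subseteq V$. Its \emph{local $h$-polynomial} is
determined by $h(\Sigma,x)=\sum_{F\subseteq V}\ell_F(\Sigma_F,x)$.
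Stanley~\cite{Sta92} showed that $\ell_V(\Sigma,x)$ has nonnegative
coefficients and is fixed by $\iI_{|V|}$. Its constant term is zero for
$V\ne\varnothing$.

A triangulation of a complex is \emph{$\fF$-uniform} if its restriction to each
face with $j$ vertices has $f_\fF(i,j)$ faces with $i$ vertices, for a given
array $\fF=(f_\fF(i,j))$. We keep the notation $h_m$, $h_m^\circ=\iI_m(h_m)$
and $\ell_m$ of the introduction. By \cite{Ath22}, every $\fF$-uniform
triangulation $\Delta'$ of an $(m-1)$-dimensional complex $\Delta$ satisfies
\begin{equation}\label{eq:transform}
h(\Delta',x)=\sum_{k=0}^mh_k(\Delta)\,p_{\fF,m,k}.
\end{equation}

Let $t$ be a new variable. On polynomials of degree at most $n$ in $t$, we
define an $\RR[x]$-linear map $\Lambda=\Lambda_\fF$ with values in $\RR[x]$ by
$\Lambda(t^m)=\ell_m$. For $s=\alpha x+\beta$ we put $s^*=\beta x+\alpha$. The
symmetry of the $\ell_j$ gives
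\begin{equation}\label{eq:recip}
\iI_m\Big(\Lambda\prod_{i=1}^m(t+s_i)\Big)=\Lambda\prod_{i=1}^m(t+s_i^*).
\end{equation}
We abbreviate
\[ u=t+1,\qquad v=t+x,\qquad w=t+1+x. \]
Then $\Lambda(u^m)=h_m$ and, by (\ref{eq:recip}), $\Lambda(v^m)=h^\circ_m$.
Hence $\lL_\fF(p)=\Lambda(p(t))$ and $\hH^\circ_\fF(p)=\Lambda(p(v))$, and the
binomial theorem gives
\begin{equation}\label{eq:three}
p_{\fF,m,k}=\Lambda(u^{m-k}v^k),\quad q_{\fF,m,k}=\Lambda(u^{m-k}w^k),\quad
\ell_{\fF,m,k}=\Lambda(u^{m-k}t^k).
\end{equation}

The \emph{theta polynomial} $\theta_m$ is $h_m$ minus the $h$-polynomial of the
triangulated boundary of $\sigma_m$. Since all entries of the $h$-vector of
$\partial\sigma_m$ equal one, (\ref{eq:transform}) and (\ref{eq:three}) give
\begin{equation}\label{eq:theta}
\theta_m=h_m-\sum_{i=0}^{m-1}p_{\fF,m-1,i}
        =\frac{\Lambda(v^m)-x\Lambda(u^m)}{1-x}.
\end{equation}
In particular, $\iI_m(\theta_m)=\theta_m$. An $\fF$-uniform triangulation of
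$\sigma_n$ has the \emph{strong interlacing property} if (i) $h_m$ is
real-rooted for $2\le m<n$, and (ii) for $2\le m\le n$, either $\theta_m=0$, or
$\theta_m$ has degree $m-1$ and nonnegative coefficients and
$h_{m-1}\preceq\theta_m$. The following fact is from
\cite[Section~6]{Ath22}; we recall its short proof.

\begin{proposition}\label{prop:strong}
The strong interlacing property implies the interlacing property.
\end{proposition}

\begin{proof}
We show by induction on $m\le n$ that $(p_{\fF,m,k})_k$ is an interlacing
sequence of nonzero polynomials with nonnegative coefficients. For $m=1$ it is
$(1,x)$. For $m\ge2$, Equation~(\ref{eq:theta}) and $v-u=x-1$ give
\[ p_{\fF,m,k}=x\sum_{i<k}p_{\fF,m-1,i}+\sum_{i=k}^{m-1}p_{\fF,m-1,i}+\theta_m. \]
If $\theta_m\ne0$, applying $\iI_m$ to $p_{\fF,m-1,0}\preceq\theta_m$ yields
$\theta_m\preceq xp_{\fF,m-1,m-1}$, that is,
$p_{\fF,m-1,m-1}\preceq\theta_m$. Thus
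$(p_{\fF,m-1,0},\dots,p_{\fF,m-1,m-1},\theta_m)$ is interlacing by
Lemma~\ref{lem:basic}~(c), as it trivially is if $\theta_m=0$. Now apply
Lemma~\ref{lem:basic}~(d).
\end{proof}

\section{Real-rootedness of the $\hH^\circ_\fF$ and $\lL_\fF$ transformations}
\label{sec:main}

This section proves Theorem~\ref{thm:main} in a more general form. Consider the
square
\[ \sS=\{\alpha x+\beta:\ 0\le\alpha,\beta\le1\}, \]
partially ordered by letting $\alpha x+\beta\le\alpha'x+\beta'$ if
$\alpha\le\alpha'$ and $\beta\ge\beta'$. Its least element is $1$ and its
greatest element is $x$. For $\mathbf s=(s_1,\dots,s_n)\in\sS^n$ we set
\[ P(\mathbf s)=\Lambda\big((t+s_1)(t+s_2)\cdots(t+s_n)\big), \]
and we order $\sS^n$ coordinatewise. The idea is that for $x<0$ every
$s\in\sS$ lies between $x$ and $1$. Hence $P(\mathbf s)$ is obtained from the
$p_{\fF,n,k}$ by repeatedly averaging neighbors, as in de Casteljau's algorithm
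for B\'ezier curves.

\begin{theorem}\label{thm:square}
Let $n\ge2$. The following are equivalent for a uniform triangulation $\Gamma$
of $\sigma_n$.
\begin{itemize}
\item[(i)] $\Gamma$ has the interlacing property.
\item[(ii)] All $P(\mathbf s)$ with $\mathbf s\in\sS^n$ are real-rooted, and
$P(\mathbf s)\preceq P(\mathbf s')$ whenever $\mathbf s\le\mathbf s'$.
\end{itemize}
In that case, every nonnegative linear combination $f$ of the $P(\mathbf s)$ is
real-rooted and satisfies $h_n\preceq f\preceq h_n^\circ$.
\end{theorem}

\begin{proof}
By (\ref{eq:three}), (ii) implies (i). The last sentence follows from (ii) and
Lemma~\ref{lem:basic}~(b).

Assume (i). Since $h_n\preceq h^\circ_n$ and $\deg h^\circ_n=n$, we have
$\deg h_n\ge n-1$. Since $\deg\ell_m\le n-2$ for $m<n$, this forces
$\ell_n\ne0$. The polynomials $P(\mathbf s)$ dominate $\ell_n$ coefficientwise,
so they are nonzero and have nonnegative coefficients.

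For $s\le s'$ in $\sS$ with $s\ne x$ we have
\begin{equation}\label{eq:average}
t+s'=\frac{s'-x}{s-x}\,(t+s)+\frac{s-s'}{s-x}\,(t+x).
\end{equation}
Both numerators have the form $a-bx$ with $a,b\ge0$, and their sum is the
denominator. So both fractions take values in $[0,1]$ for $x<0$ and are
weights.

Fix $\mathbf s\in\sS^n$ and, for $j,k\ge0$ with $j+k\le n$, let
\[ R_{j,k}=\Lambda\big((t+s_1)\cdots(t+s_j)\,u^{n-j-k}v^k\big). \]
We claim that $(h_n,R_{j,0},\dots,R_{j,n-j},h^\circ_n)$ is interlacing for
every $j$. For $j=0$ this is (i). Suppose that it holds for some $j<n$. By
(\ref{eq:average}) with $(s,s')=(1,s_{j+1})$, the polynomial $R_{j+1,k}$ is a
combination of $R_{j,k}$ and $R_{j,k+1}$ whose coefficients are weights.
Lemma~\ref{lem:weights} shows that it is real-rooted and that
\begin{equation}\label{eq:between}
R_{j,k}\preceq R_{j+1,k}\preceq R_{j,k+1}.
\end{equation}
Since $h_n\preceq h^\circ_n$, Lemma~\ref{lem:basic}~(c) shows that
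\[ (h_n,R_{j,0},R_{j+1,0},R_{j,1},R_{j+1,1},\dots,R_{j,n-j},h^\circ_n) \]
is interlacing. This proves the claim. In particular, $P(\mathbf s)=R_{n,0}$ is
real-rooted and $h_n\preceq P(\mathbf s)\preceq h^\circ_n$.

Suppose next that $\mathbf s\le\mathbf s'$ differ in exactly one coordinate,
which by symmetry we take to be the last. By (\ref{eq:between}) we have
$P(\mathbf s)\preceq R_{n-1,1}$. By (\ref{eq:average}) with
$(s,s')=(s_n,s_n')$, the polynomial $P(\mathbf s')$ is a combination of
$P(\mathbf s)$ and $R_{n-1,1}$ whose coefficients are weights. Hence
$P(\mathbf s)\preceq P(\mathbf s')$ by Lemma~\ref{lem:weights}.

For arbitrary $\mathbf s\le\mathbf s'$, changing one coordinate at a time gives
a chain
$h_n\preceq P(\mathbf s)\preceq\cdots\preceq P(\mathbf s')\preceq h_n^\circ$,
and Lemma~\ref{lem:basic}~(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
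In $\sS$ we have $1\le1+x\le x$ and $1\le0\le x$. So part (a) follows from
(\ref{eq:three}) and Theorem~\ref{thm:square}.

Let $p\in\pP_n[x]$ be nonzero. Then $\hH^\circ_\fF(p)$ is a nonnegative linear
combination of polynomials $P(\mathbf s)$ with $\mathbf s\in\{1+x,x\}^n$, and
$\lL_\fF(p)$ is one with $\mathbf s\in\{1,0\}^n$. This gives part (b).

By (\ref{eq:recip}), the reciprocals of these two polynomials are such
combinations with $\mathbf s\in\{1,1+x\}^n$ and $\mathbf s\in\{0,x\}^n$,
respectively. Hence $\iI_n(f)\preceq f$, both for $f=\hH^\circ_\fF(p)$ and for
$f=\iI_n(\lL_\fF(p))$. The symmetric decomposition $f=a+xb$ is given by
\[ a=\frac{-x}{1-x}\,\iI_n(f)+\frac1{1-x}\,f,\qquad
   xb=\frac{-x}{1-x}\,f+\frac1{1-x}\,x\iI_n(f). \]
By Lemma~\ref{lem:weights}, $a$ and $b$ have nonnegative coefficients and
$\iI_n(f)\preceq a\preceq f\preceq xb\preceq x\iI_n(f)$. If $a$ and $b$ are
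nonzero, Lemma~\ref{lem:basic}~(c) gives $a\preceq xb$, that is, $b\preceq a$.
Otherwise this relation holds by convention. Part (c) follows.
\end{proof}

The next statement allows the simplex to be triangulated arbitrarily first. For
$s=0$ it was proven in \cite{Ath24} for barycentric subdivision and for
$r$-fold edgewise subdivision with $r\ge n$. The expansion in the proof is, for
$s=0$, that of \cite[Theorem~3.1]{Ath24}.

\begin{corollary}\label{cor:local}
Let $|V|=n\ge2$, let $\Sigma$ be any triangulation of $2^V$ and let $\Delta$ be
an $\fF$-uniform triangulation of $\Sigma$. If $(p_{\fF,n,k})_k$ is
interlacing, then for every $s\in\sS$ the polynomial
\[ \sum_{F\subseteq V}(s-1)^{n-|F|}\,h(\Delta_F,x) \]
is real-rooted and is interlaced by $h_n$. In particular, for $s=0$, this holds
for $\ell_V(\Delta,x)$.
\end{corollary}

\begin{proof}
For $E\subseteq V$, let $L_E$ be obtained from $\ell_E(\Sigma_E,x)$ by
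replacing each $x^j$ with $u^{|E|-j}v^j$. By (\ref{eq:transform}), we have
$h(\Delta_F,x)=\Lambda\big(\sum_{E\subseteq F}L_Eu^{|F|-|E|}\big)$. So the
given sum equals $\Lambda\big(\sum_{E\subseteq V}L_E(t+s)^{n-|E|}\big)$, which
is a nonnegative linear combination of the $P(\mathbf s)$.
\end{proof}

\section{The antiprism triangulation}
\label{sec:antiprism}

This section proves Theorem~\ref{thm:antiprism}. The antiprism triangulation is
built face by face. In each face one inserts a smaller simplex of the same
dimension, and joins every nonempty face of that simplex to the triangulation
of the complementary face. It is uniform, and we need only the recurrence
$h_m=\sum_{k<m}\binom mkh^\circ_k$ for $m\ge1$, which follows from
\cite[Proposition~3.3]{ABK22}. Since $w=v+1$, it reads
\begin{equation}\label{eq:antiprism}
\Lambda(w^m)=\Lambda(u^m)+\Lambda(v^m)\qquad(m\ge1).
\end{equation}
The real-rootedness of $h_m$ was proven in \cite{ABK22}, where the conjecture
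on $h(\sd_\aA(\Delta),x)$ was reduced to the relation
$h_{n-1}\preceq\theta_n$.

\begin{proof}[Proof of Theorem~\ref{thm:antiprism}]
We use induction on $n$, there being nothing to prove for $n\le1$. Let $n\ge2$,
put $m=n-2$ and, for $0\le i\le m$, set
\[ a_i=\Lambda(u^iw^{m-i}),\qquad b_i=\Lambda(v^iw^{m-i}). \]
The sequence $(a_m,\dots,a_1,a_0=b_0,b_1,\dots,b_m)$ is interlacing. For
$m\ge2$ this follows from the induction hypothesis,
Proposition~\ref{prop:strong} and Theorem~\ref{thm:square}. For $m=0$ and $m=1$
the sequence is $(1)$ and $(1,1+x,x)$. By (\ref{eq:antiprism}),
\[ h_{n-1}=\Lambda(w^{m+1}-v^{m+1})=b_0+b_1+\cdots+b_m, \]
so $h_{n-1}$ is real-rooted.

Let $A=\sum_{i=0}^m(n-1-i)a_i$ and $B=\sum_{i=0}^m(n-1-i)b_i$. We apply the
identity
\[ w^n-z^n=n(w-z)w^{n-1}-(w-z)^2\sum_{i=0}^{m}(n-1-i)z^iw^{m-i} \]
to $z=v$ and $z=u$. Together with (\ref{eq:antiprism}), it gives
\[ \Lambda(u^n)=n\Lambda(w^{n-1})-B,\qquad
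   \Lambda(v^n)=nx\Lambda(w^{n-1})-x^2A. \]
Substituting into (\ref{eq:theta}), we get
\begin{equation}\label{eq:thetaA}
\theta_n=\frac{-x}{1-x}\cdot xA+\frac1{1-x}\cdot xB.
\end{equation}

Since $a_i\preceq b_j$ for all $i,j$, we have $A\preceq h_{n-1}$. Each partial
sum $b_0+\cdots+b_j$ interlaces itself and every $b_i$ with $i>j$, so it
interlaces $h_{n-1}$. As $B$ is the sum of these partial sums,
$B\preceq h_{n-1}$. Thus $h_{n-1}$ interlaces both $xA$ and $xB$. By
(\ref{eq:thetaA}) and Lemma~\ref{lem:weights}, $\theta_n$ has nonnegative
coefficients and $h_{n-1}\preceq\theta_n$. Moreover, $\theta_n(0)=0$ and the
coefficient of $x$ in $\theta_n$ is $B(0)\ge b_0(0)=1$. Hence
$\deg\theta_n=n-1$ by symmetry, and the induction is complete.

The remaining assertions follow from Proposition~\ref{prop:strong},
Equation~(\ref{eq:transform}) and Corollary~\ref{cor:local}.
\end{proof}

\section{On the range of Brenti's conjecture}
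\label{sec:brenti}

This section proves Theorem~\ref{thm:brenti} and is independent of the previous
ones. For $q>1$, consider the partial theta function
$\psi_q(z)=\sum_{k\ge0}(-z)^kq^{-k(k-1)/2}$.

\begin{theorem}[Katkova, Lobova and Vishnyakova \cite{KLV03}]\label{thm:KLV}
There is a constant $q_\infty=3.2336\ldots$ such that $\psi_q$ has only real
zeros if and only if $q\ge q_\infty$. Moreover, $\psi_{q_\infty}(z_0)\le0$ for
some $z_0\in(1,q_\infty)$.
\end{theorem}

Let $f(x)=\prod_{j=1}^n(x+c_j)$. The classical identity
$\aA^\circ(x^m)=(1-x)^{m+1}\sum_{k\ge0}k^mx^k$ gives
\begin{equation}\label{eq:series}
\aA^\circ(f)(x)=(1-x)\sum_{k\ge0}f\big(k(1-x)\big)x^k\qquad(|x|<1).
\end{equation}
For real $\tau$ we put $x=-e^{-\tau}$ and
\[ \Phi(\tau)=\frac{\aA^\circ(f)(x)}{(1-x)^{n+1}},\qquad
   \gamma_j=\frac{c_j}{1-x},\qquad g(y)=\prod_{j=1}^n(y+\gamma_j). \]
Note that $g$ depends on $\tau$. By (\ref{eq:series}) and analytic
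continuation, $\Phi(\tau)$ is the result of applying $g(-d/d\tau)$, with its
coefficients held fixed, to $(1+e^{-\tau})^{-1}$. Expanding this function in
geometric series and in partial fractions gives
\begin{align}
\Phi(\tau)&=\sum_{k\ge0}(-1)^kg(k)e^{-\tau k}&&(\tau>0),\label{eq:right}\\
\Phi(\tau)&=(-1)^ne^{\tau}\sum_{k\ge0}(-1)^ke^{\tau k}
   \prod_{j=1}^n(k+1-\gamma_j)&&(\tau<0),\label{eq:left}\\
\Phi(\tau)&=\frac{g(0)}2+\sum_{k\ {\rm odd}}L(\tau+k\pi\ii)
   &&(\tau\in\RR).\label{eq:middle}
\end{align}
Here $L(\zeta)=\sum_{j=0}^ng^{(j)}(0)\zeta^{-j-1}$, and the terms for $\pm k$
are summed together. For $\operatorname{Re}\zeta>0$ we have
$L(\zeta)=\int_0^\infty g(y)e^{-\zeta y}\,dy$.

We will find sign changes of $\Phi$ from the first two formulas when $|\tau|$
is large and from the third when it is small. In the next two lemmas,
$\kappa\in[1/2,\kappa_*)$ is fixed, $n$ is sufficiently large in terms of
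$\kappa$, and
\[ c=\kappa\sqrt n,\qquad M=\lceil200\sqrt n\,\rceil,\qquad \rho=\frac n{40c}. \]
We assume that $0<c_j\le c$. All estimates are uniform in the roots of the
polynomials involved. The first case of the next proof adapts arguments of
Hutchinson~\cite{Hu23} and of Nguyen and Vishnyakova~\cite{NV18}.

\begin{lemma}\label{lem:ends}
There is $\eta=\eta(\kappa)>0$ with the following property. For every
$F(y)=\prod_{j=1}^n(y+b_j)$ with $0<b_j\le c$, there exist
$\tau_1>\cdots>\tau_M=F'(M)/F(M)$ such that
\[ (-1)^m\sum_{k\ge0}(-1)^kF(k)e^{-\tau_mk}\ \ge\
   \eta\sum_{k\ge0}F(k)e^{-\tau_mk}\qquad(1\le m\le M). \]
Moreover, suppose that $G(y)=(1+o(1))F(y)$ is a real polynomial, the estimate
being uniform for $y\ge0$. Then, for $0\le\xi\le\pi$, the continuous argument
of $\int_0^\infty G(y)e^{-(\tau_M+\ii\xi)y}\,dy$ which vanishes at $\xi=0$
equals $-M\xi+o(1)$.
\end{lemma}

\begin{proof}
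We will choose $\tau_m$ so that
\begin{equation}\label{eq:dominant}
F(m-1)/F(m)<e^{-\tau_m}<F(m)/F(m+1).
\end{equation}
Then the $\tau_m$ decrease. Since $F$ is log-concave, the terms
$T_k=F(k)e^{-\tau_mk}$ increase up to $k=m$ and decrease afterwards. The
quotients $Q_k=F(k)^2/(F(k-1)F(k+1))$ satisfy
\[ \log Q_k=-\sum_j\log\big(1-(k+b_j)^{-2}\big)\ge n/(k+c)^2, \]
and they decrease in $k$. As $\kappa<\kappa_*$, there are $q_*>q_\infty$ and
$\varepsilon\in(0,1)$, depending only on $\kappa$, such that $Q_k\ge q_*$ for
$k\le2\varepsilon\sqrt n$.

\smallskip\noindent
\emph{Case 1: $m\le\varepsilon\sqrt n$.} Let $e^{-\tau_m}=z_0F(m-1)/F(m)$, with
$z_0$ as in Theorem~\ref{thm:KLV}. Then (\ref{eq:dominant}) holds. Consecutive
terms $T_k$ have ratio at least $z_0>1$ before the peak and at most
$z_0/q_\infty<1$ after it, so $\sum_kT_k=O(T_{m-1})$. Put
$a_k=T_{m-1+k}/T_{m-1}$ and fix $N\ge1$. Discarding two alternating tails, each
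of which is nonnegative, we get
\[ (-1)^m\sum_{k\ge0}(-1)^kT_k\ \ge\ -T_{m-1}\sum_{k=0}^{2N}(-1)^ka_k. \]
It remains to bound the last sum above by a negative constant.

For $1\le j<2N$, the numbers $\delta_j=\log(Q_{m+j-1}/q_\infty)$ are positive
and decreasing. Set
\[ E_k=\sum_{j=1}^{k-1}(k-j)\delta_j,\qquad
   a_k(s)=z_0^k\,q_\infty^{-k(k-1)/2}e^{-sE_k}\quad(0\le s\le1), \]
so that $E_0=E_1=0$ and $a_k(1)=a_k$. For $2\le k<2N$ we have
$E_{k+1}=E_k+\delta_1+\cdots+\delta_k\le3E_k$ and
$a_{k+1}(s)\le a_k(s)/q_\infty$. Thus the numbers $E_ka_k(s)$ decrease for
$k\ge2$, with ratio at most $3/q_\infty<1$, and
\[ \frac d{ds}\sum_{k=0}^{2N}(-1)^ka_k(s)\le-(1-3/q_\infty)E_2a_2(s)
   =(1-3/q_\infty)\,a_2'(s). \]
Integrating over $[0,1]$ and using $Q_m\ge q_*$, we obtain
\[ \sum_{k=0}^{2N}(-1)^ka_k\ \le\ \sum_{k=0}^{2N}(-1)^ka_k(0)
   -\Big(1-\frac3{q_\infty}\Big)z_0^2\Big(\frac1{q_\infty}-\frac1{q_*}\Big). \]
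The sum on the right tends to $\psi_{q_\infty}(z_0)\le0$ as $N\to\infty$. So a
suitable $N$, depending only on $\kappa$, gives the required bound.

\smallskip\noindent
\emph{Case 2: $\varepsilon\sqrt n<m\le M$.} Let $\tau_m=F'(m)/F(m)$, which
satisfies (\ref{eq:dominant}) by strict log-concavity. The number
$\lambda=-(\log F)''(m)=\sum_j(m+b_j)^{-2}$ lies in the fixed interval
$[201^{-2},\varepsilon^{-2}]$, and $(\log F)'''(y)=O(n^{-1/2})$ for $y\ge m/2$.
Hence
\[ W(s):=F(m+s)e^{-\tau_ms}/F(m)=e^{-\lambda s^2/2}+o(1) \]
uniformly for bounded $s$. By log-concavity, $W(s)=O(e^{-\delta|s|})$ for all
$s\ge-m$, with a fixed $\delta>0$. Therefore $\sum_kT_k=O(T_m)$ and
\[ (-1)^m\sum_{k\ge0}(-1)^kT_k
   =T_m\Big(\sum_{s\in\ZZ}(-1)^se^{-\lambda s^2/2}+o(1)\Big). \]
By Jacobi's triple product identity, the last series equals
$\prod_{k\ge1}(1-e^{-\lambda k})(1-e^{-\lambda(k-1/2)})^2$. This is bounded
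below by a positive constant on our interval of $\lambda$.

Finally, for $m=M$ the same estimates on $W$ show that the integral in the
statement equals
\[ F(M)e^{-(\tau_M+\ii\xi)M}
   \Big(\sqrt{2\pi/\lambda}\;e^{-\xi^2/(2\lambda)}+o(1)\Big) \]
uniformly for $0\le\xi\le\pi$. This proves the last assertion.
\end{proof}

We now write $L(\zeta)=n!\,\zeta^{-n-1}J(\zeta)$. With $e_j$ denoting the
elementary symmetric polynomials, we have
\[ J(\zeta)=\sum_{j=0}^n\binom nj^{-1}e_j(\gamma_1,\dots,\gamma_n)\,
   \frac{\zeta^j}{j!}. \]

\begin{lemma}\label{lem:middle}
For every real $\tau$, the polynomial $J$ has no zero in $|\zeta|\le10\rho$.
Let $\varphi=\log J$ on this disc, with $\varphi(0)=0$, and set
\[ \Theta(\tau)=(n+1)\arg(\tau+\pi\ii)-\operatorname{Im}\varphi(\tau+\pi\ii)
   \qquad(|\tau|\le\rho/4), \]
where $0<\arg<\pi$. Then $\Theta$ is continuous, and $\Phi(\tau)$ has sign
$(-1)^j$ whenever $\Theta(\tau)=j\pi$ for an integer $j$.
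\end{lemma}

\begin{proof}
Let $|\zeta|\le10\rho$, so that $|\gamma_j\zeta|\le n/4$. By the
Grace--Walsh--Szeg\H{o} coincidence theorem \cite{RS02}, we have
$J(\zeta)=\sum_{j\le n}z^j/j!$ for some $z$ with $|z|\le n/4$. This sum differs
from $e^z$ by at most $2(e/4)^{n+1}<e^{-n/4}\le|e^z|$. Hence
$0<|J(\zeta)|\le e^{n/4}$. Thus $\varphi$ is well defined and depends
continuously on $\tau$, and so does $\Theta$.

By the Borel--Carath\'eodory inequality, the $k$th Taylor coefficient of
$\varphi$ is at most $(n/2)(10\rho)^{-k}$ in absolute value. Consequently,
\[ |\varphi(\zeta)|\le n/18,\qquad|\varphi''(\zeta)|\le n/(50\rho^2)
   \qquad(|\zeta|\le\rho). \]
Fix $|\tau|\le\rho/4$ and write $\zeta_k=\tau+k\pi\ii$. Since $\varphi'$ is
real on the real axis, for $y>0$ with $|\tau+\ii y|\le\rho$ we have
$|\operatorname{Im}\varphi'(\tau+\ii y)|\le ny/(50\rho^2)$. Therefore
\[ \frac\partial{\partial y}\log|L(\tau+\ii y)|
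   =-\frac{(n+1)y}{\tau^2+y^2}-\operatorname{Im}\varphi'(\tau+\ii y)
   \le-\frac n2\cdot\frac y{\tau^2+y^2}. \]
Note that $\tau^2+\pi^2\le n$. For $|k|\ge3$ with $|\zeta_k|\le\rho$,
integration and Bernoulli's inequality give
\[ \frac{|L(\zeta_k)|}{|L(\zeta_1)|}
   \le\Big(1+\frac{(k^2-1)\pi^2}{\tau^2+\pi^2}\Big)^{-n/4}\le\frac1{k^2-1}. \]
Summed over odd $k$, these terms contribute at most $|L(\zeta_1)|/2$ to
(\ref{eq:middle}) in absolute value.

For $|\zeta_k|>\rho$, the nonnegativity of the coefficients of $g$ gives
\[ |L(\zeta_k)-g(0)/\zeta_k|\le(\rho/|\zeta_k|)^2L(\rho),\qquad
   g(0)\le\rho L(\rho). \]
Moreover, $\sum_{k>0\ {\rm odd}}|\zeta_k^{-1}+\zeta_{-k}^{-1}|\le1/2$. So these
terms, together with $g(0)/2$, contribute $O(\rho L(\rho))$. As
$|\zeta_1|\le\rho/2$, we have $L(\rho)\le2^{-n}e^{n/9}|L(\zeta_1)|$, and this
contribution is $o(|L(\zeta_1)|)$. Altogether,
\[ |\Phi(\tau)-2\operatorname{Re}L(\zeta_1)|\le|L(\zeta_1)|. \]
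Since $L(\zeta_1)=|L(\zeta_1)|e^{-\ii\Theta(\tau)}\ne0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brenti}]
Let $1/2\le\kappa<\kappa_*$. We first show that $r_n\ge\kappa\sqrt n$ for large
$n$. By continuity of the roots, we may assume that $0<c_j\le c$ for all $j$.
Let $\tau_m$ and $\tau'_m$ be the numbers provided by Lemma~\ref{lem:ends} for
$F=f$ and $F(y)=(y+1)^n$, respectively. Both $\tau_M$ and $\tau'_M=n/(M+1)$ lie
in $[\sqrt n/201,\sqrt n/200]\subseteq(0,\rho/4]$.

For $\tau\ge\tau_M$ we have $1-ne^{-\tau}\le g(y)/f(y)\le1$ for all $y\ge0$. By
(\ref{eq:right}) and Lemma~\ref{lem:ends}, $\Phi(\tau_m)$ has sign $(-1)^m$ for
$1\le m\le M$. The last assertion of that lemma, with $G=g$, gives
$\Theta(\tau_M)=M\pi+o(1)$.

For $\tau\le-\tau'_M$ we have $\gamma_j\le\sqrt n\,e^{-\sqrt n/201}$. So the
products in (\ref{eq:left}) equal $(1+o(1))(k+1)^n$, uniformly in $k$, and
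$\Phi(-\tau'_m)$ has sign $(-1)^{n-m}$ for $1\le m\le M$. In this range we also
have $J=1+o(1)$ on $|\zeta|\le10\rho$, whence
\[ \Theta(-\tau'_M)=(n+1)\Big(\pi-\arctan\frac{\pi(M+1)}n\Big)+o(1)
   =(n-M)\pi+o(1). \]

As $\tau$ decreases from $\tau_M$ to $-\tau_M'$, the function $\Theta$ must
therefore take the values $j\pi$, for $M<j<n-M$, at successive points. There
$\Phi$ has sign $(-1)^j$ by Lemma~\ref{lem:middle}. Together with
$\aA^\circ(f)(0)=f(0)>0$, we have found points $0=x_0>x_1>\cdots>x_{n-1}$ such
that $\aA^\circ(f)(x_j)$ has sign $(-1)^j$. Thus the real polynomial
$\aA^\circ(f)$, of degree $n$, has at least $n-1$ real roots, and so it is
real-rooted.

Now let $\kappa>\kappa_*$, so that $q=e^{1/\kappa^2}<q_\infty$. Take
$f(x)=(x+c)^n$ with $c=\kappa\sqrt n$, and substitute $x=-ze^{-n/c}$ in
(\ref{eq:series}). This gives
\[ c^{-n}\aA^\circ(f)(x)=(1-x)\sum_{k\ge0}(-z)^ke^{-nk/c}
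   \Big(1+\frac{k(1-x)}c\Big)^n. \]
For bounded $z\in\mathbb C$, the $k$th term tends to $(-z)^kq^{-k^2/2}$. Its
modulus is at most $(1+|x|)^n|z|^kd_k$, where $d_k=e^{-nk/c}(1+k/c)^n$. The
sequence $(d_k)$ is log-concave and tends termwise to $(q^{-k^2/2})$, so the
tails of the series are uniformly small. Hence the series converges locally
uniformly to $\psi_q(z/\sqrt q)$, which has a nonreal zero by
Theorem~\ref{thm:KLV}. By Hurwitz's theorem, $\aA^\circ(f)$ has a nonreal root
for all large $n$. Thus $r_n\le\kappa\sqrt n$ for large $n$.
\end{proof}

\section{On the sharpness of the results}
\label{sec:sharp}

This section examines the hypotheses of Theorems~\ref{thm:main}
and~\ref{thm:square}. Recall that barycentric subdivision has $h_m=A_m(x)$ and
$\theta_m=0$ for $m\ge1$. Recall also that stellar subdivision of an edge adds
$x$ times the $h$-polynomial of its link to the $h$-polynomial of a complex.

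Let $\Gamma_{n,b}$ be obtained from $\sd(\sigma_n)$ by $b$ stellar subdivisions
along the edge joining the barycenter to a vertex of $\sigma_n$. The link of
this edge is $\sd(\partial\sigma_{n-1})$, and the boundary is unaffected. So
$\Gamma_{n,b}$ is uniform, with $\theta_n=bxA_{n-1}(x)$, and it has the strong
interlacing property.

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(a)] Let $\alpha,\beta\ge0$ with $\alpha x+\beta\notin\sS$. For every
large $n$ there is $b$ such that $\Lambda((t+\alpha x+\beta)^n)$ is not
real-rooted for $\Gamma_{n,b}$.
\item[(b)] Let $\beta>1$. For every large $n$ there is $b>0$ such that
$\aA^\circ((x+\beta)^n+bx^n)$ is not real-rooted. Thus $1+x$ cannot be replaced
by $\beta+x$ in the definition of $\pP_n[x]$.
\end{itemize}
\end{proposition}

\begin{proof}
By (\ref{eq:recip}), we may assume that $\beta>1$ in part (a) as well. For part
(b) we take $\alpha=1$. Let $C(x)$ be the polynomial
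$\Lambda((t+\alpha x+\beta)^n)$ for barycentric subdivision. The polynomials in
question are $C(x)+bxA_r(x)$, with $r=n-1$ and $r=n$, respectively.

For $m\ge2$, the coefficient of $x$ in the derangement polynomial $\ell_m$ is
one. So $C$ has constant term $\beta^n$ and linear coefficient
$C'(0)=O((1+\beta)^n)$. Take $b=\lceil C'(0)\rceil$. The first three
coefficients of $C(x)+bxA_r(x)$ satisfy
\[ a_0=\beta^n,\qquad a_1\le2b,\qquad a_2\ge b(2^r-r-1). \]
Since $1+\beta<2\beta$, we have $a_1^2<2a_0a_2$ for large $n$. But
$(a_1^2-2a_0a_2)/a_0^2$ is the sum of the inverse squares of the roots, so
these cannot all be real.
\end{proof}

\begin{example}\label{ex:H}
It is suggested in \cite[Remark~7.2~(a)]{Ath25} that the conjecture may remain
true for the map $\hH_\fF(x^m)=h_m$. This is not so. For $\Gamma_{3,2}$ we have
$h_0=h_1=1$, $h_2=1+x$ and $h_3=1+6x+3x^2$. Hence
$\hH_\fF((1+x)^3)=8+9x+3x^2$, which has no real root.
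\end{example}

\begin{example}\label{ex:weaker}
Stellarly subdivide the edge of $\sd(\sigma_4)$ which joins the barycenter to
the midpoint of an edge of $\sigma_4$. Then $\theta_4=x(1+x)^2$ is not
interlaced by $h_3=1+4x+x^2$, so the strong interlacing property fails. The
polynomials $p_{\fF,4,k}$ are
\begin{gather*}
(1+x)(1+11x+2x^2),\qquad x(9+16x+3x^2),\qquad x(5+18x+5x^2),\\
x(3+16x+9x^2),\qquad x(1+x)(2+11x+x^2).
\end{gather*}
Solving the quadratics shows that they form an interlacing sequence, so
Theorem~\ref{thm:main} applies.
\end{example}

\begin{remark}
Some hypothesis is needed in Theorem~\ref{thm:main}: for the trivial
triangulation $\hH^\circ_\fF$ is the identity, and $x^3+(1+x)^3$ is not
real-rooted. Theorem~\ref{thm:brenti} is only asymptotic. It does not determine
$r_n$ for a given $n$, nor the largest interval on which Brenti's conjecture
holds in all degrees simultaneously.
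\end{remark}

\end{document}
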